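\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}

\title{Master Space, Hilbert Series and Seiberg Duality\\ beyond Toric Phases}
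\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Forcella, Hanany and Zaffaroni conjectured that the Hilbert series of the coherent component of the master space, refined by the non-anomalous charges, is the same in all toric phases of a toric singularity. We prove this invariance for any two phases (non-commutative crepant resolutions) of any conical Calabi-Yau threefold singularity, and for any number of branes. The singularity need not be toric or isolated, the ranks need not be equal, and the phases need not be connected by Seiberg dualities. For the cone over any del Pezzo surface $S$, including the non-toric $dP_4,\dots,dP_8$, we determine every baryonic sector. This proves the plethystic formula with explicit multiplicities, and shows that the Hilbert series for one brane is $\sum_\gamma h^0(S,\gamma)^2\,t^\gamma$.
\end{abstract}

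\tableofcontents

\section{Introduction}

D3 branes at a Calabi-Yau singularity $X$ are described by many quiver gauge theories, called phases. They share the mesonic moduli space, but their master spaces \cite{FHHZ}, which include the baryonic directions, are in general not isomorphic. Forcella, Hanany and Zaffaroni \cite{FHZ} conjectured that for the toric phases of a toric $X$ the Hilbert series of the coherent component becomes independent of the phase once the anomalous charges are dropped. They verified this for $L^{aba}$, $\mathbb F_0$, $dP_2$ and $dP_3$. Their discussion of $N>1$ branes rests on two further conjectures from \cite{BFHVZ}: the series for one brane decomposes over the K\"ahler moduli with certain multiplicities, and the series for $N$ branes is obtained from each term by the plethystic exponential.

Toric phases are a small part of the picture. Most Seiberg dualities lead to unequal ranks, and most singularities have no brane tiling. In general a phase is a non-commutative crepant resolution of $X$ \cite{VdB}. Any two phases are derived equivalent \cite{IR,IW}, but this alone does not compare their chiral rings, because the baryonic charges of an operator do not transform linearly. For one Seiberg duality the transformation is the piecewise linear rule of cluster mutation. Cluster mutation has been studied for dimers in \cite{GK,AFM}, and for general presentations of modules \cite{DF} in \cite{Pl,GLS}. These arguments proceed one mutation at a time. Phases are known to be connected by mutations in important cases, such as del Pezzo cones \cite{NV,Bou}, but we will not assume it.

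In this paper we compare two arbitrary phases directly. We label each baryonic sector by a general wrapped D3 brane, and show that being general does not depend on the phase. The matching of sectors for all $N$ follows, and the conjecture of \cite{FHZ} is the toric case with $N=1$.

The same labelling lets us compute. For del Pezzo cones we classify the general branes, and obtain the full generating function for every $N$ and every phase. For the non-toric $dP_n$ the earlier results that we know count dibaryons of particular charges \cite{HM,HW,FHK}. The multiplicities turn out to count discrete Wilson lines on the wrapped brane, as anticipated in \cite{GRW,BFZ,BFHVZ}. Throughout we consider the classical chiral ring of the coherent component, with its reduced structure. We make no statement about the other components.

The paper is organized as follows. Section 2 gives the definitions and states the two theorems, and Section 3 proves the first. Section 4 treats non-chiral theories and Section 5 gives chiral examples. Section 6 proves the second theorem, using a result on surfaces that is established in the Appendix.

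\section{The Coherent Component}

Let $X=\Spec R$ be a normal Gorenstein threefold over $\IC$ with the action of a torus, the mesonic symmetry, whose weight lattice we call $\Pi$. We assume that some $\IC^*$ in this torus grades $R$ non-negatively with $R_0=\IC$. We call this grading the degree, and write $\fm$ for the ideal of the vertex.

A {\bf phase} is a $\Pi$-graded reflexive $R$-module $M=M_1\oplus\dots\oplus M_g$, with indecomposable and pairwise non-isomorphic summands of ranks $r_i$, such that $A=\End_R(M)$ is Cohen-Macaulay over $R$ and has finite global dimension \cite{VdB}. The algebra $A$ is the path algebra of the quiver modulo the F-terms, and the gauge group is $\prod_i SU(Nr_i)$. Consistent brane tilings give phases with all $r_i=1$ \cite{Br}. Geometric helices give phases of del Pezzo cones \cite{VdB,BS}.

At a point $x$ where $M$ is locally free, the fibre $M_x$ is a representation of $A$ with dimension vector $(r_i)$. The {\bf coherent component} for $N$ branes is the closure, in the space of representations with dimension vector $(Nr_i)$, of those isomorphic to a sum $M_{x_1}\oplus\dots\oplus M_{x_N}$. For a tiling and $N=1$ this is the variety studied in \cite{FHZ}. Its ring of $\prod_i SL(Nr_i)$-invariant functions splits into baryonic {\bf sectors},
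\begin{equation}
\CB_N=\bigoplus_{\theta\in\Theta}\CB_{N,\theta},\qquad \Theta=\Big\{\theta\in\IZ^g:\ \sum_i r_i\theta_i=0\Big\},
\end{equation}
where $\theta$ labels the character $\prod_i\det^{\theta_i}$ of $\prod_i GL(Nr_i)$.

Let $L_\theta$ be the reflexive hull of $\bigotimes_i(\det M_i)^{\theta_i}$. Suppose that $M_+$ and $M_-$ are sums of copies of the $M_i$ whose multiplicities differ by $\theta$. Common summands are allowed. A map $f:M_-\to M_+$ is a matrix of paths, and it has a determinant $\det f\in L_\theta$. The semi-invariants of any quiver are spanned by determinants of matrices of paths \cite{SV,DZ}, and they restrict onto the semi-invariants of a closed invariant subvariety. On $\bigoplus_j M_{x_j}$ such a determinant has the value $\prod_j\det f(x_j)$. Therefore
\begin{equation}\label{span}
\CB_{N,\theta}={\rm span}\,\{(\det f)^{\otimes N}\}\ \subset\ L_\theta^{\otimes N},
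\end{equation}
with tensor products over $\IC$.

An operator of weight $w$ in this sector has charge $(\theta,w)\in\Theta\times\Pi$. To describe the anomalies, let $P_j=\Hom_R(M,M_j)$ be the projective right $A$-modules and $\IC_i$ the simple module at node $i$. Give the shifted module $P_j(a)$ the value $(e_j,r_ja)\in\IZ^g\times\Pi$, and let $(\sigma_i,w_i)$ be the alternating sum of these values over a graded projective resolution of $\IC_i$. Up to sign, $\sigma_i$ is a row of the antisymmetrized adjacency matrix. If the superpotential has weight $w_W$, then
\[
w_i=r_iw_W+\sum_a r_{j(a)}\big(w_a-\tfrac12w_W\big),
\]
where $a$ runs over the ends of arrows at $i$ and $j(a)$ is the other end. This is the usual anomaly formula, and the instanton factor of node $i$ has charge $v_i=(\sigma_i,Nw_i)$. The {\bf non-anomalous charge} of an operator is the class of $(\theta,w)$ in
\begin{equation}
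\mathsf C=(\Theta\times\Pi)/\langle v_1,\dots,v_g\rangle .
\end{equation}
This includes the charges under discrete symmetries. Since $\IC_i$ is supported at the vertex, its resolution tensored with $M$ has trivial determinant. In other words,
\begin{equation}\label{free}
L_{\sigma_i}\ \text{is free, with a generator of weight } w_i .
\end{equation}

\begin{theorem}\label{T1}
Let $M$ and $M'$ be any two phases of $X$. There is a bijection $\varphi:\Theta\to\Theta'$ and, for every $N\ge1$, an identification $\mathsf C\cong\mathsf C'$ together with isomorphisms
\[
\CB_{N,\theta}\cong\CB'_{N,\varphi(\theta)}\qquad(\theta\in\Theta)
\]
that preserve the non-anomalous charges. In particular, the Hilbert series of the coherent component, refined by all the non-anomalous charges, is the same in the two phases.
\end{theorem}

The coefficients of this series are finite whenever some non-anomalous $U(1)$ is positive on all the fields, as in a superconformal theory.

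Now let $S$ be a del Pezzo surface with canonical class $K$, and let $R=\bigoplus_{j\ge0}H^0(S,-jK)$. A homogeneous element of $L_\theta$ defines a curve in $S$, and hence a class $\gamma\in\Pic S$. For $N>1$ we add the classes of the $N$ factors. By (\ref{free}) this is a non-anomalous charge. For $dP_n$ it combines the R-charge, which is proportional to $-K\cdot\gamma$, with a weight of $E_n$. Let $g_N$ be the Hilbert series of $\CB_N$, with fugacity $t^\gamma$, and put
\begin{equation}\label{mult}
m(\beta)=h^0(S,\beta)-h^0(S,\beta+K),\qquad g_{1,\beta}=\sum_{j\ge0}h^0(S,\beta-jK)\,t^{\beta-jK}.
\end{equation}

\begin{theorem}\label{T2}
In any phase of the cone over a del Pezzo surface $S$, each sector has an effective class $\beta\in\Pic S$ such that, for all $N\geq1$,
\[
\CB_{N,\theta}\cong\Sym^N\Big(\bigoplus_{j\ge0}H^0(S,\beta-jK)\Big).
\]
Exactly $m(\beta)$ sectors have class $\beta$. Consequently
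\begin{equation}\label{gN}
g_N=\sum_\beta m(\beta)\,PE[\nu\, g_{1,\beta}]\Big|_{\nu^N},\qquad g_1=\sum_{\gamma\in\Pic S}h^0(S,\gamma)^2\,t^\gamma ,
\end{equation}
where $PE$ is the plethystic exponential.
\end{theorem}

\section{Wrapped Branes and Seiberg Duality}

From now on, unless we say otherwise, $R$, $A$, $M$ and $P_i$ are completed at $\fm$. This means that infinite sums of homogeneous elements are allowed. We keep $L_\theta$ graded and write $\widehat L_\theta$ for its completion. All modules are finitely generated, and $U=\Spec R\setminus\{\fm\}$. We use the following facts from \cite{IR,IW}.

\begin{itemize}
\item[(H1)] Every projective $A$-module is uniquely a sum of copies of the $P_i$. For a nonzero module, the projective dimension and the depth add up to $3$. The analogous formula holds at every prime of $R$.
\item[(H2)] If $G$ has finite length, then $\Ext^i_A(G,F)\cong\Ext_A^{3-i}(F,G)^*$ for all $F$.
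\item[(H3)] For a second phase, $T=\Hom_R(M,M')$ is a tilting $A$-module of projective dimension at most one, with $\End_A(T)=A'$. So $\RHom_A(T,-)$ is a derived equivalence.
\end{itemize}

Since $T$ is reflexive, (H1) and (H3) show that it is a projective generator at every prime of $U$. In particular $\Ext^1_A(T,F)$ always has finite length.

\subsection{General branes}

A {\bf brane} is an $A$-module $F$ that is torsion over $R$ and has depth at least two. By (H1), this means that it has a presentation
\[
0\to P_-\xrightarrow{\ f\ }P_+\to F\to0,\qquad \det f\neq0 ,
\]
where $f$ can equally be viewed as a map $M_-\to M_+$. The class $\theta(F)=[P_+]-[P_-]\in\Theta$ does not depend on the presentation. Neither does the divisor $D(F)$ of $\det f$, which is the support, with multiplicities, of $F\otimes_AM$. One may think of $F$ as a D3 brane wrapped on this divisor.

Fix a countable algebraically closed field $k\subset\IC$ over which $X$ and the phases under discussion are defined. In homogeneous bases over $k$, a map $f$ has countably many complex coefficients. Automorphisms and derivations of $\IC$ over $k$ act on these coefficients. Two modules related by such an automorphism will be called conjugate. We will often use the following elementary fact.

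\begin{itemize}
\item[$(*)$] A countable family of complex numbers is algebraically independent over $k$ if and only if every assignment of values to it extends to a $k$-derivation of $\IC$.
\end{itemize}

One direction is the extension of derivations in characteristic zero. For the other, differentiate a relation of least degree.

Given a $k$-derivation $\partial$ and any $A$-module $F$, let $F^\partial$ be $F\oplus F$ with the action $(x,y)a=(xa,\,ya+x\,\partial a)$. It is an extension of $F$ by $F$, functorial in $F$. Its class
\[
\kappa_F(\partial)\in\Ext^1_A(F,F)
\]
is the arithmetic version of the Kodaira-Spencer class. For a brane, the map $x\mapsto(\bar x,\overline{\partial x})$ from $P_+$ to $F^\partial$ shows that $\kappa_F(\partial)$ is represented by $\partial f$ in
\begin{equation}\label{ext}
\Ext^1_A(F,F)=\Hom(P_-,P_+)\big/\big(\End(P_+)f+f\End(P_-)\big).
\end{equation}
We call the brane $F$ {\bf general} if $\kappa_F$ is surjective.

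\begin{lemma}\label{L1}
A brane is general if and only if it has a presentation whose coefficients are algebraically independent over $k$. Each $\theta\in\Theta$ is the class of a general brane, which is unique up to isomorphism and conjugation.
\end{lemma}

\begin{proof}
If the coefficients of $f$ are independent, then $\partial f$ is arbitrary and $F$ is general. Conversely, let $f$ be any presentation of a general brane. Choose $g_\pm\in\End(P_\pm)$ with coefficients independent over the field $k(f)$ generated by those of $f$. These maps are invertible. Given $h\in\Hom(P_-,P_+)$, use (\ref{ext}) to write
\[
g_+^{-1}hg_-^{-1}=\partial_0f+af+fb .
\]
Let $\partial$ agree with $\partial_0$ on $k(f)$ and satisfy $\partial g_+=g_+a$ and $\partial g_-=bg_-$. Then $\partial(g_+fg_-)=h$. By $(*)$, the coefficients of $g_+fg_-$ are independent.

For each $\theta$, a map with independent coefficients has nonzero determinant, which gives existence. Two general branes of the same class can be presented with the same $P_\pm$, after adding identity maps. By the first part we may take both presentations to have independent coefficients. An automorphism of $\IC$ over $k$ then carries one to the other.
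\end{proof}

Let $\CD_\theta\subset\widehat L_\theta$ be the set of elements whose divisor is $D(F)$ for some general $F$ of class $\theta$.

\begin{lemma}\label{L2}
The sector $\CB_{N,\theta}$ is spanned by the homogeneous components of the elements $s^{\otimes N}$ with $s\in\CD_\theta$.
\end{lemma}

\begin{proof}
Every unit $u\in R$ is an $r_1$-th power, and adding $u^{1/r_1}{\rm id}_{P_1}$ to a presentation multiplies its determinant by $u$. So $\CD_\theta$ is the set of determinants of presentations of general branes of class $\theta$. Up to any given degree, $(\det f)^{\otimes N}$ is a polynomial in finitely many coefficients of $f$. Algebraically independent values of these coefficients are Zariski dense. The claim follows from (\ref{span}), since $\CB_{N,\theta}$ is graded.
\end{proof}

\subsection{Changing the phase}

Put $\Phi F=\Hom_A(T,F)$. Applying $\Hom_A(-,F)$ to a presentation of $T$ shows that $\Phi F$ has depth at least two if $F$ does. So $\Phi$ takes branes to branes.

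Let $\Phi'$ be the functor in the other direction, defined by $\Hom_R(M',M)=\Hom_A(T,A)$. The natural map $F\to\Phi'\Phi F$ is an isomorphism on $U$, and both sides have depth at least two, so it is an isomorphism. The same holds for $\Phi\Phi'$. Thus $\Phi$ is an equivalence between the branes of the two phases, and it commutes with conjugation. At primes of height one, $M$ and $M'$ are free and $\Phi F\otimes_{A'}M'=F\otimes_AM$. Hence
\begin{equation}\label{div}
D(\Phi F)=D(F).
\end{equation}
The key step is the following.

\begin{proposition}\label{key}
If $F$ is general, then so is $\Phi F$.
\end{proposition}

\begin{proof}
Let $i:F_T\to F$ be the inclusion of the sum of the images of all maps $T\to F$, and put $G=F/F_T$. The module $G$ has finite length, since $T$ is a generator on $U$. As $F_T$ is generated by $T$, we have $\Ext^1(T,F_T)=0$. It follows that $\RHom(T,F_T)=\Phi F$, that $\Hom(T,G)=0$, and so that $\Hom(F_T,G)=0$. By (H3),
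\begin{equation}\label{same}
\Ext^p_A(F_T,F_T)\cong\Ext^p_{A'}(\Phi F,\Phi F).
\end{equation}
These groups vanish for $p\ge2$, because $\Phi F$ is a brane.

The isomorphism (\ref{same}) takes $\kappa_{F_T}(\partial)$ to $\kappa_{\Phi F}(\partial)$. Indeed, $T$ is defined over $k$, so $\partial$ acts on it. The formula $(\phi_1,\phi_2)\mapsto(\phi_1,\phi_2-\phi_1\circ\partial)$ then identifies the extension $\Hom(T,F_T^\partial)$ with $\Hom(T,F_T)^\partial$. It is therefore enough to show that $\kappa_{F_T}$ is surjective.

By (H2), $\Ext^1(G,F)\cong\Ext^2(F,G)^*=0$. The sequence $0\to F_T\to F\to G\to0$ now gives three exact sequences:
\begin{gather*}
0\to\Ext^1(F,F)\xrightarrow{\ i^*\ }\Ext^1(F_T,F)\to\Ext^2(G,F)\to0,\\
0\to\Ext^1(F_T,F_T)\xrightarrow{\ i_*\ }\Ext^1(F_T,F)\to\Ext^1(F_T,G)\to0,\\
0\to\Ext^1(G,G)\to\Ext^1(F,G)\to\Ext^1(F_T,G)\to\Ext^2(G,G)\to0 .
\end{gather*}
The groups that involve $G$ are finite dimensional. By (H2), the two ends of the last sequence have the same dimension. Using (H2) once more,
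\[
\dim\Ext^1(F_T,G)=\dim\Ext^1(F,G)=\dim\Ext^2(G,F).
\]
So the images of $i^*$ and $i_*$ have the same finite codimension.

Functoriality of $F\mapsto F^\partial$ gives $i^*\kappa_F=i_*\kappa_{F_T}$. Since $\kappa_F$ is surjective, the image of $i^*$ is contained in that of $i_*$, and the two must coincide. Since $i_*$ is injective, $\kappa_{F_T}$ is surjective.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

By Lemma \ref{L1}, the sectors of a phase correspond to its general branes up to isomorphism and conjugation. Applying Proposition \ref{key} to $\Phi$ and $\Phi'$, we obtain a bijection
\[
\varphi:\Theta\to\Theta',\qquad \varphi(\theta(F))=\theta(\Phi F)\quad\text{for $F$ general}.
\]

Next we identify the charges. Before completion, $\RHom_A(T,-)$ is an equivalence of graded derived categories, and it induces a linear isomorphism $\tau:\Theta\to\Theta'$. Away from the vertex it sends $P_i$ to $\Hom_R(M',M_i)$. Taking graded determinants gives $L_\theta\cong L'_{\tau\theta}(\delta(\theta))$ for an additive map $\delta:\Theta\to\Pi$.

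The equivalence preserves complexes with cohomology of finite length. So $\tau$ carries the lattice spanned by the $\sigma_i$ onto the lattice spanned by the $\sigma'_j$. By (\ref{free}), $\langle v_i\rangle$ consists of the pairs $(\sigma,Nw)$ with $\sigma$ in the first lattice and $w$ the weight of the generator of $L_\sigma$. Hence the map
\[
(\theta,w)\mapsto(\tau\theta,\,w+N\delta(\theta))
\]
induces an isomorphism $\mathsf C\cong\mathsf C'$. For a Seiberg duality, viewed as a tilting \cite{BD}, this is the usual identification of the symmetries.

Let $F$ be general of class $\theta$. The cohomology of $\RHom(T,F)$ is $\Phi F$ in degree zero and $\Ext^1(T,F)$ in degree one. If $n_j$ is the multiplicity of $\IC'_j$ in the latter, then
\begin{equation}\label{phi}
\varphi(\theta)=\tau\theta+\sum_jn_j\sigma'_j .
\end{equation}
Multiplying by the generator of $L'_{\sum n_j\sigma'_j}$ gives a homogeneous isomorphism $\iota:L_\theta\to L'_{\varphi(\theta)}$. Its $N$-th tensor power takes the charge $(\theta,w)$ to $(\tau\theta,w+N\delta(\theta))+\sum_jn_jv'_j$, so it preserves the non-anomalous charge. By (\ref{div}), $\iota$ maps $\CD_\theta$ onto $\CD'_{\varphi(\theta)}$. By Lemma \ref{L2}, $\iota^{\otimes N}$ maps $\CB_{N,\theta}$ onto $\CB'_{N,\varphi(\theta)}$. \qed

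\subsection{A single Seiberg duality}

To illustrate (\ref{phi}), take a node $\ell$ without adjoint fields, with resolution
\[
0\to P_\ell\to\bigoplus_jP_j^{a_j}\to\bigoplus_jP_j^{b_j}\to P_\ell\to\IC_\ell\to0 .
\]
The dual phase replaces $P_\ell$ by the cokernel of the first map. Then $\tau e_\ell=\sum_j a_je_j-e_\ell$ and $\sigma'_\ell=\sum_j(b_j-a_j)e_j$. Moreover $\Ext^1(T,F)=\Ext^3(\IC_\ell,F)=\Hom(F,\IC_\ell)^*$, which has dimension $\max(\theta_\ell,0)$ for general $F$. We recover the familiar mutation rule:
\[
\varphi(\theta)_\ell=-\theta_\ell,\qquad \varphi(\theta)_j=\theta_j+b_j\max(\theta_\ell,0)+a_j\min(\theta_\ell,0)\quad(j\ne\ell).
\]

\section{Non-Chiral Theories}

A phase is non-chiral if all $\sigma_i$ vanish. By the previous section, the other phases of $X$ are then non-chiral too, and $\varphi=\tau$ is linear. Choose the maps $\iota$ on a basis of $\Theta$ and extend them by tensor products. A homogeneous isomorphism of rank one reflexive modules is unique up to a scalar, so these maps still match the sectors. They are also multiplicative. We conclude that
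\[
\CB_N\cong\CB'_N\qquad\text{as rings, for every $N$.}
\]
For $N=1$ and the toric phases of $L^{aba}$, this is the isomorphism of coherent components found in \cite{FHZ}.

\section{Chiral Theories}

We now work out some cases of Theorem \ref{T2}. For unrefined series we replace $t^\gamma$ by $t^{-K\cdot\gamma}$, except on $\IP^2$, where we use the degree of the curve.

\subsection{$dP_0$}

For $\IC^3/\IZ_3$ we find $m(0)=1$ and $m(\beta)=3\beta$ for $\beta>0$, as in \cite{BFHVZ}. In every phase,
\[
g_1=\sum_{n\ge0}\binom{n+2}{2}^2t^n=\frac{1+4t+t^2}{(1-t)^5}=1+9t+36t^2+\dots
\]
The toric phase is generated by its nine fields. One duality leads to ranks $(1,2,1)$, with $SU(2)$ doublets $q_a,\tilde q_a$ for $a=1,2,3$, a symmetric tensor $\psi^{ab}$, and $W=\psi^{ab}\tilde q_aq_b$. The nine operators of degree one are now $q_{[a}q_{b]}$, $\tilde q_{[a}\tilde q_{b]}$ and $\tilde q_{[a}q_{b]}$.

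The six fields $\psi^{ab}$ have degree two. They are not polynomials in the nine operators, as one sees from the anomalous $U(1)$ under which $q,\tilde q,\psi$ have charges $1,1,-2$. So for chiral theories the isomorphism in Theorem \ref{T1} cannot in general respect multiplication.

\subsection{$\mathbb F_0$ and $dP_3$}

For $\mathbb F_0$ we have $h^0(a,b)=(a+1)(b+1)$ when $a,b\geq0$, and so
\[
g_1=\frac{(1-t_1^2)(1-t_2^2)}{(1-t_1)^4(1-t_2)^4},\qquad \sum_\beta m(\beta)\,t^\beta=\frac{1-t_1^2t_2^2}{(1-t_1)^2(1-t_2)^2}.
\]
These are the Hilbert series and the auxiliary partition function of \cite{FHZ}, with the flavor and anomalous fugacities set to one.

On $dP_3$ there are $6$ effective classes of degree one. In degree two there are $15$ classes with $h^0=1$ and $3$ with $h^0=2$. In degree three there are $26$, $12$ and $2$ classes with $h^0=1,2,3$ respectively. Thus $g_1=1+6t+27t^2+92t^3+\dots$. This agrees with the series $(1+4t^2+t^4)/\big((1-t)^6(1-t^2)^2\big)$ found in \cite{FHZ} for the four toric phases.

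\subsection{$dP_4$ to $dP_8$}

For the non-toric surfaces, counting lines, pairs of disjoint lines, conic classes and $-K$ gives the first terms:
\[
\begin{array}{c|l}
S& g_1\\ \hline
dP_4&1+10t+60t^2+\dots\\
dP_5&1+16t+136t^2+\dots\\
dP_6&1+27t+351t^2+\dots\\
dP_7&1+56t+1325t^2+\dots\\
dP_8&1+244t+\dots
\end{array}
\]
For example, $dP_6$ has a phase with $27$ fields and $27$ quadratic F-terms, and indeed $351=\binom{28}{2}-27$.

The function $h^0$ is invariant under the Weyl group of $E_n$. Hence, for every $N$, each order of $g_N$ is an integer combination of characters of $E_n$. This accounts for the hidden symmetry of \cite{FHK} at the level of the Hilbert series. As observed for $dP_3$ in \cite{FHZ}, the integers may be negative: for $dP_8$ the first order is ${\bf 248}-4\cdot{\bf 1}$.

\section{The partition function for $N>1$}

In this section we prove Theorem \ref{T2}. Let $Y$ be the total space of $K$, base changed to the complete ring $R$. Let $\pi:Y\to S$ be the projection and $\Omega$ the holomorphic volume form. We take all of these to be defined over $k$. Then $U=Y\setminus S$, $\Pic Y=\Pic S$, $H^1(Y,\CO)=0$, and
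\[
V_\beta:=H^0(Y,\pi^*\beta)=\prod_{j\ge0}H^0(S,\beta-jK).
\]

We use the following standard facts about $S$ \cite{Do}. The irreducible curves of negative self-intersection are $(-1)$-curves. There are finitely many rational curves of anticanonical degree one, so they are all defined over $k$. An effective class has a unique Zariski decomposition
\begin{equation}\label{zar}
\beta=\beta_++\sum_Ec_EE ,
\end{equation}
where $\beta_+$ is nef, the $c_E$ are positive integers, and the $E$ are disjoint $(-1)$-curves orthogonal to $\beta_+$. If $\beta_+^2>0$, the general member of $|\beta_+|$ is smooth and irreducible. Otherwise $\beta_+=nQ$ for a conic class $Q$ and some $n\ge0$, and the general member consists of $n$ disjoint conics.

\subsection{General branes on the resolution}

The module $M$ is locally free on $U$. So $F\mapsto\CF=(F\otimes_AM)|_U$ identifies branes with coherent sheaves on $U$ of pure codimension one, with inverse $H^0(U,M^*\otimes\CF)$. Write $D=D(F)$ and $D^\circ=D\cap U$. We call $F$ {\bf smooth} if $D^\circ$ is regular and $\CF$ is a line bundle on it.

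\begin{lemma}
A general brane is smooth.
\end{lemma}

\begin{proof}
Take $f$ with independent coefficients. At a prime $\fp\in U$ choose bases in which $f={\rm id}\oplus f_1$, where $f_1$ is a $c\times c$ matrix with entries in $\fp$. Modulo $\fp$, the map $\ker f\to{\rm coker}f$ induced by $\partial f$ is obtained by differentiating the entries of $f_1$. Since $\partial f$ is arbitrary, these maps span all $c\times c$ matrices over the residue field. A derivation induces a linear form on $\fp R_\fp/\fp^2R_\fp$, so the $c^2$ entries are linearly independent in this space. Its dimension is at most two. Hence $c\le1$, and if $c=1$ then $\det f$ is a regular parameter.
\end{proof}

Let $F$ be smooth and $s=\det f$. Let $\widetilde D_a\subset Y$ be the strict transforms of the irreducible components of $D$, with equations $s_a\in V_{\beta_a}$. Let $\Sigma_a$ be the minimal resolution of the normalization of $\widetilde D_a$, and let $\mu:\Sigma=\bigsqcup_a\Sigma_a\to Y$ be the natural map. Each derivation gives a two-form on $D^\circ$,
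\[
\rho(\partial)=\Res\Big(\frac{\partial s}{s}\,\Omega\Big).
\]

To study this form along an exceptional curve $C\subset\Sigma$, take formal coordinates $z_1,z_2$ at a general point of $C=\{z_1=0\}$. Take \'etale coordinates $x,y,u$ on $Y$, defined over $k$, with $S=\{u=0\}$ and $\Omega=h\,dx\wedge dy\wedge du$. Then $\mu$ is given by three power series in $z_1,z_2$, and $\partial$ acts on their coefficients. Differentiating the identity $s_a\circ\mu=0$ gives $\partial s_a=-\xi(s_a)$ along $\mu$, where $\xi=(\partial x,\partial y,\partial u)$. So $\rho(\partial)$ is minus the contraction of $\Omega$ with $\xi$:
\begin{equation}\label{local}
\rho(\partial)=-h\,\det\begin{pmatrix}\partial x&\partial_{z_1}x&\partial_{z_2}x\\ \partial y&\partial_{z_1}y&\partial_{z_2}y\\ \partial u&\partial_{z_1}u&\partial_{z_2}u\end{pmatrix}dz_1\wedge dz_2 .
\end{equation}
In particular $\rho(\partial)\in H^0(\Sigma,\omega_\Sigma)$.

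Let $k(D)$ be the algebraic closure of the field of definition of $D$ over $k$. That field is generated by the entries of the reduced echelon forms of the truncations of $Rs$. Since $D$ is reduced, $\rho(\partial)=0$ if and only if $\partial s\in Rs$. This holds if and only if $\partial$ vanishes on $k(D)$.

The surface $\Sigma$ is defined over $k(D)$. The sheaf $\CF$ extends to a line bundle $\CL$ on $\Sigma$, unique up to twisting by exceptional curves. The group $\Pic\Sigma$ is the Picard group of a sufficiently thick neighbourhood of the exceptional curves. It is thus the group of points of a smooth group scheme over $k(D)$, with Lie algebra $H^1(\Sigma,\CO)$ \cite{Li}.

\begin{proposition}\label{crit}
A smooth brane is general if and only if both of the following hold.
\begin{itemize}
\item[(i)] Every element of $H^0(\Sigma,\omega_\Sigma)$ has the form $\rho(\partial)$.
\item[(ii)] $\CL$ is a generic point, over $k(D)$, of its component of $\Pic\Sigma$.
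\end{itemize}
\end{proposition}

\begin{proof}
Put $\CE=\Ext^1_A(F,F)$. On $U$ this is the normal bundle of $D^\circ$, which $\Omega$ identifies with $\omega_{D^\circ}$. We get an exact sequence
\[
0\to H^0_\fm(\CE)\to\CE\to H^0(D^\circ,\omega)\to H^1_\fm(\CE)\to0 ,
\]
in which $\kappa_F(\partial)$ maps to $\rho(\partial)$.

The two outer terms have the same finite dimension. To see this, note that $\RHom_A(F,F)$ is the complex
\[
\Hom(P_+,P_-)\to\End(P_+)\oplus\End(P_-)\to\Hom(P_-,P_+).
\]
Its terms are maximal Cohen-Macaulay, and it is its own $R$-dual by the trace pairing. Its cohomology consists of $\End(F)$, which is Cohen-Macaulay of dimension two, and $\CE$. Dualizing the triangle $\End(F)\to\RHom_A(F,F)\to\CE[-1]$ gives
\[
0\to\Ext^2_R(\CE,R)\to\CE\to\Ext^1_R(\End(F),R).
\]
The first term has finite length, because $\CE$ is a line bundle on $D^\circ$. The last term has depth two. So $H^0_\fm(\CE)=\Ext^2_R(\CE,R)$, and by local duality this is dual to $H^1_\fm(\CE)$. Call the common dimension $d$.

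Let $p=\dim H^1(\Sigma,\CO)$. By duality and the vanishing of $H^1(\Sigma,\omega_\Sigma)$, the map $H^1(\Sigma,\CO)\to H^1(D^\circ,\CO)$ is injective, and $H^0(\Sigma,\omega_\Sigma)$ has codimension $p$ in $H^0(D^\circ,\omega)$ \cite{La}. So the image of $\rho$ has codimension at least $p$, with equality exactly when (i) holds.

If $\rho(\partial)=0$, then $\partial$ kills $k(D)$ and acts on $\Sigma$. The restriction of $\kappa_F(\partial)$ to $U$ is then the class of $\partial\log g_{\alpha\alpha'}$, where $g_{\alpha\alpha'}$ are the transition functions of $\CL$. This class lies in $H^1(\Sigma,\CO)$ and is the derivative of the point $\CL\in\Pic\Sigma$. Restriction to $U$ is injective on $\CE$, because $F$ has depth two. So $\kappa_F(\ker\rho)$ has dimension at most $p$. By $(*)$, equality holds exactly when (ii) holds.

If $F$ is general, then $d=\dim\kappa_F(\ker\rho)\le p\le{\rm codim\,im}\,\rho=d$, which gives (i) and (ii). Conversely, (i) and (ii) give $d\ge\dim\kappa_F(\ker\rho)=p={\rm codim\,im}\,\rho\ge d$. The image of $\kappa_F$ then contains $H^0_\fm(\CE)$ and has the same image in $H^0(D^\circ,\omega)$ as $\CE$. So it equals $\CE$.
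\end{proof}

Condition (i) is very restrictive. The following is proved in the Appendix.

\begin{proposition}\label{surf}
If a smooth brane satisfies (i), then each $\widetilde D_a$ is regular. Its intersection with $S$ is a reduced connected curve $C_a$, which either is a $(-1)$-curve or has nef class.
\end{proposition}

\subsection{Multiplicities}

Let $F$ be general. Then $\Sigma_a=\widetilde D_a$, and adjunction gives $H^0(\Sigma_a,\omega)=V_{\beta_a}/Rs_a$. Condition (i) says that every tuple in $\bigoplus_aV_{\beta_a}$ equals some $(\partial s_a)_a$, modulo $\bigoplus_aRs_a$. As in Lemma \ref{L1}, we can multiply the $s_a$ by units so that all their coefficients together are algebraically independent. We choose the coefficients of these units independent of everything else, so $\CL$ stays generic over the enlarged field. Each $C_a$ is now a general member of its linear system, and is therefore smooth and irreducible.

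Since $D^\circ$ is regular, two different $\widetilde D_a$ meet only inside $S$. Their intersection is empty or a curve, so the corresponding $C_a$ are disjoint or equal. By independence, they can be equal only if they are $(-1)$-curves. It follows that
\[
\beta=\sum_a\beta_a
\]
is decomposed exactly as in (\ref{zar}). There is one $\widetilde D_a$ for each component of a general member of $|\beta_+|$, and there are $c_E$ of them through each $E$.

Conversely, let $\beta$ be effective, and choose equations $s_a$ with independent coefficients according to (\ref{zar}). Each $\widetilde D_a$ meets $S$ in a smooth curve and is regular. If $C_a=E$, then $E^2=K\cdot E=-1$ on $\widetilde D_a$, so $\widetilde D_a$ is the blow-up of a regular local surface. The space $V_E$ restricts onto $H^0(\widetilde D_a,\CO(E))$, which contains a section whose divisor is exactly $E$. The same is then true of the general section, so
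\begin{equation}\label{planes}
{\rm div}\big(s_b|_{\widetilde D_a}\big)=E\qquad\text{whenever } C_a=C_b=E,\ a\ne b .
\end{equation}
Thus the $\widetilde D_a$ are disjoint in $U$, the scheme $D^\circ$ is regular, and (i) holds.

It remains to choose the line bundle. The components of $\Pic\widetilde D_a$ are labelled by the degree on $C_a$. Twisting by $\CO(C_a)$ changes this degree by $K\cdot\beta_a$. So the invariant of $\CF$ on this component of $D$ is a discrete Wilson line in
\[
\IZ/(-K\cdot\beta_a)\IZ .
\]
By Proposition \ref{crit}, every choice of Wilson lines occurs for a general brane. Two general branes with the same $\beta$ and the same Wilson lines, up to permuting components of equal class, are conjugate. Indeed, we can first match the independent coefficients of the $s_a$, and then the generic points $\CL$. These data are also invariant under conjugation.

By Lemma \ref{L1}, the data therefore label the sectors. The group above is trivial for a $(-1)$-curve and is $\IZ/2\IZ$ for a conic. So the number of sectors of class $\beta$ is
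\begin{equation}\label{count}
\begin{cases}-K\cdot\beta_+&\text{if }\beta_+^2>0,\\ n+1&\text{if }\beta_+=nQ,\ n\ge0 .\end{cases}
\end{equation}

This number equals $m(\beta)$. Contracting the curves $E$ in (\ref{zar}) shows that $h^0(\beta)=h^0(\beta_+)$ and $h^0(\beta+K)=h^0(\beta_++K)$. If $\beta_+^2>0$, the difference is $-K\cdot\beta_+$, by Riemann-Roch and Kawamata-Viehweg vanishing. If $\beta_+=nQ$, the two dimensions are $n+1$ and $0$. If $\beta$ is not effective, then neither is $\beta+K$, and $m(\beta)=0$.

\subsection{The operators in a sector}

Let $F$ be general of class $\theta$. After a shift of the degree we can write $L_\theta=\bigoplus_{j\in\IZ}H^0(S,\beta-jK)$, and then $s=\prod_as_a\in V_\beta$ up to a unit. All general branes of class $\theta$ are conjugate, so $\CD_\theta\subset V_\beta$.

We claim that for every $s'\in V_\beta$ the form $\Res(s'\Omega/s)$ is regular on $\Sigma$. This is clear on a component that is disjoint from the others. Suppose that $C_a=E$. On $\widetilde D_a$, the section $s'$ belongs to a line bundle of degree $\beta\cdot E=-c_E$ on $E$. It therefore vanishes to order at least $c_E$ along $E$. By (\ref{planes}), the other factors of $s$ together have divisor $(c_E-1)E$. This proves the claim.

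By (i), every $s'\in V_\beta$ is then congruent to some $\partial s$ modulo $Rs$. As before, a unit multiple of $s$ has independent coefficients in $V_\beta$. Its conjugates belong to $\CD_\theta$, and they are Zariski dense in every truncation of $V_\beta$. The $N$-th powers of a dense set of vectors span the $N$-th symmetric power. Lemma \ref{L2} now gives
\[
\CB_{N,\theta}=\Sym^N\Big(\bigoplus_{j\ge0}H^0(S,\beta-jK)\Big).
\]
Together with (\ref{count}), this proves the formula for $g_N$. For $N=1$ the coefficient of $t^\gamma$ is $h^0(\gamma)\sum_{j\ge0}m(\gamma+jK)$. By (\ref{mult}) the sum telescopes to $h^0(\gamma)$. This completes the proof of Theorem \ref{T2}. \qed

\appendix
\section{The surfaces wrapped by general branes}

We prove Proposition \ref{surf}. The idea, comparing the deformations of a map with its normal sheaf, is the one used for curves on surfaces in \cite{AC}.

Fix one component and drop the index $a$. Thus $\mu:\Sigma\to\widetilde D\subset Y$ contracts no $(-1)$-curve, and every section of $\omega=\omega_\Sigma$ has the form $\rho(\partial)$. The cycle
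\[
Z=\mu^*S=\sum_im_iC_i
\]
is connected and contains all the exceptional curves of $\Sigma$. We have $Z\cdot C_i=K\cdot\mu_*C_i\le0$, with equality exactly when $\mu$ contracts $C_i$.

Call $C_i$ {\bf moving} if its image is a curve that is not defined over $k$. Let $Z_0$ be the reduced sum of the moving curves, and put $Z_1=Z-Z_0$.

\subsection{The fixed part of the canonical system}

By (\ref{local}), $\rho(\partial)$ vanishes to order at least $m_i-1$ along $C_i$. Its coefficient at that order is a multiple of
\[
\big(\partial x\,\partial_{z_2}y-\partial y\,\partial_{z_2}x\big)\big|_{C_i}.
\]
This is zero if $C_i$ is contracted. It is also zero if $\mu(C_i)$ is a curve defined over $k$, because then $(\partial x,\partial y)$ and $(\partial_{z_2}x,\partial_{z_2}y)$ are both tangent to that curve. So every section of $\omega$ vanishes on $Z_1$.

Since $-Z$ is nef, $H^1(\omega(-Z))=H^1(\omega)=0$ \cite[Chapter 10]{Ko}. Hence
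\begin{equation}\label{onto}
H^0(\omega)\to H^0(\omega|_Z)\quad\text{is surjective},
\end{equation}
and so $H^0(\omega|_Z)\to H^0(\omega|_{Z_1})$ is zero. The sequence $0\to\omega(-Z_1)|_{Z_0}\to\omega|_Z\to\omega|_{Z_1}\to0$ then embeds $H^0(\omega|_{Z_1})$ in
\[
H^1\big(Z_0,\omega(-Z_1)\big)=H^0\big(Z_0,\CO(Z)\big)^*.
\]
This is zero, because $Z$ has negative degree on each component of the reduced curve $Z_0$. Also $H^1(\omega|_{Z_1})=0$, being a quotient of $H^1(\omega)$. Riemann-Roch gives
\begin{equation}\label{rr}
Z_1\cdot(K_\Sigma-Z_1)=2\chi(\omega|_{Z_1})=0 .
\end{equation}

Let $\varepsilon:\Sigma\to\Sigma_0$ be the contraction to the minimal resolution of the normalized component of $D$. It is a sequence of blow-ups. Let $G_1,\dots,G_q$ be the total transforms of their exceptional curves, so that $G_i\cdot G_j=-\delta_{ij}$ and $K_\Sigma=\varepsilon^*K_{\Sigma_0}+\sum_j G_j$. Write $Z_1=\varepsilon^*Z_1'+\sum_j a_jG_j$. Then (\ref{rr}) reads
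\[
K_{\Sigma_0}\cdot Z_1'-(Z_1')^2+\sum_j(a_j^2-a_j)=0 .
\]
The cycle $Z_1'$ is effective, $K_{\Sigma_0}$ is nef, and the intersection form is negative definite. So all the terms are non-negative, and we conclude that
\begin{equation}\label{Z1}
Z_1=\sum_ja_jG_j,\qquad a_j\in\{0,1\}.
\end{equation}

\subsection{The case $q=0$}

Here $Z_1=0$. So $Z$ is reduced and all its components are moving.

Let $B\subset S$ be a component of $\mu(Z)$, with geometric genus $g_B$ and degree $d=-K\cdot B$. Let $C_i$, for $i\in I$, be the curves over $B$, with geometric genera $g_i$ and mapping degrees $\delta_i$. Along each of them we may take $z_1=u$, and (\ref{local}) becomes
\[
\pm h\,du\wedge(\partial x\,dy-\partial y\,dx).
\]
If $b(x,y)=0$ is a local equation of $B$, differentiating it shows that the last factor is $-(\partial b)\,dy/b_x$. This depends only on $B$ and $\partial$. By (\ref{onto}), every section of $\omega|_Z=\omega_Z\otimes\mu^*(-K)$ therefore restricts on all the $C_i$, $i\in I$, to the pull-back of a single rational one-form on $B$ with values in $-K$.

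Among these sections are all the regular $\mu^*(-K)$-valued one-forms on the normalizations of the $C_i$, extended by zero. A one-form on a smooth curve is regular if its pull-back under a finite map is regular. Counting dimensions and using the Riemann-Hurwitz formula, we obtain
\[
g_B-1+d\ \ge\ \sum_{i\in I}(g_i-1+\delta_id)\ \ge\ (g_B-1+d)\sum_{i\in I}\delta_i .
\]
As $B$ is not defined over $k$, it is not a rational curve of degree one, and so $g_B-1+d>0$. Hence $\sum_i\delta_i=1$.

It follows that $\widetilde D\cap S=\mu_*Z$ is reduced. The hypersurface $\widetilde D$ is then regular in codimension one, and hence normal. Since $\mu$ contracts nothing, $\widetilde D=\Sigma$. The curve $\widetilde D\cap S$ is connected. It contains no $(-1)$-curve, because those are defined over $k$, so its class is nef.

\subsection{The case $q>0$}

Write $Z=\varepsilon^*Z'+\sum_j c_jG_j$. Each $G_j$ contains a $(-1)$-curve of $\Sigma$, which $\mu$ does not contract. So $c_j=-K\cdot\mu_*G_j\ge1$.

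Let $C_1$ be the strict transform of the exceptional curve of the first blow-up, with centre $o\in\Sigma_0$. Then $m_1=c_1+{\rm mult}_oZ'$. By (\ref{Z1}), the coefficient of $C_1$ in $Z_1$ is at most one. There are two possibilities.
\begin{itemize}
\item If $C_1$ is moving, then $m_1\le2$. Also $c_1\ge-K\cdot\mu_*C_1\ge2$, since a moving rational curve has degree at least two.
\item If $C_1$ is not moving, then $m_1\le1$ and $c_1\geq1$.
\end{itemize}
In both cases ${\rm mult}_oZ'=0$. So $\Sigma_0$ has no exceptional curves and is a regular local surface. In both cases a single curve $C$ accounts for all of $c_1$, so $C$ is the only curve not contracted by $\mu$. In the first case $C=C_1$. In the second case $c_1=1$.

Let $m$ be the coefficient of $C$ in $Z$, and write $\mu_*C=\delta B$. The divisors $\mu^*\widetilde D$ and $Z$ have degree zero on all the other curves. Comparing their degrees on $C$ gives the numerical equivalence
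\[
\mu^*\widetilde D\equiv\lambda Z,\qquad\lambda=\frac{m\,\delta\,B^2}{K\cdot B}.
\]
By adjunction, $\mu^*\CO(\widetilde D)=\omega(\Gamma)$, where $\Gamma$ is supported on the exceptional curves. It is effective because $\Sigma$ is the minimal resolution of the normalization of $\widetilde D$. Therefore $\lambda Z=\sum_j G_j+\Gamma$ as cycles, and $\lambda>0$.

This forces $B^2<0$, so $B$ is a $(-1)$-curve. It is defined over $k$, which excludes the first possibility. Thus $c_1=1$ and $\delta=1$. Since $G_j\le G_1$ for all $j$, every $c_j$ equals one. We get
\[
Z=\sum_jG_j,\qquad\lambda=m,\qquad\Gamma=(m-1)Z .
\]

A generator of $\omega_{\Sigma_0}$ has divisor $\sum_j G_j$ on $\Sigma$, so it vanishes to order exactly $m$ along $C$. Choose the coordinates in (\ref{local}) so that $B=\{x=u=0\}$. Then every $\rho(\partial)$ vanishes along $C$ to order at least $m+{\rm ord}_C(x)-1$. Hence ${\rm ord}_C(x)=1$.

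Together with $\delta=1$, this shows that $\mu$ is an isomorphism onto $\widetilde D$ at the generic point of $B$. So $C$ does not occur in $\Gamma$, and $m=1$. Therefore $\widetilde D\cap S=B$ as schemes, and $\widetilde D$ is regular. This proves Proposition \ref{surf}. \qed

\begin{thebibliography}{99}
\small
\bibitem{FHHZ} D.~Forcella, A.~Hanany, Y.-H.~He and A.~Zaffaroni, \emph{The master space of $\mathcal N=1$ gauge theories}, arXiv:0801.1585.
\bibitem{FHZ} D.~Forcella, A.~Hanany and A.~Zaffaroni, \emph{Master space, Hilbert series and Seiberg duality}, arXiv:0810.4519.
\bibitem{BFHVZ} A.~Butti, D.~Forcella, A.~Hanany, D.~Vegh and A.~Zaffaroni, \emph{Counting chiral operators in quiver gauge theories}, arXiv:0705.2771.
\bibitem{VdB} M.~Van den Bergh, \emph{Non-commutative crepant resolutions}, in The Legacy of Niels Henrik Abel, Springer (2004).
\bibitem{IR} O.~Iyama and I.~Reiten, \emph{Fomin-Zelevinsky mutation and tilting modules over Calabi-Yau algebras}, Amer. J. Math. 130 (2008).
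\bibitem{IW} O.~Iyama and M.~Wemyss, \emph{Maximal modifications and Auslander-Reiten duality for non-isolated singularities}, arXiv:1007.1296.
\bibitem{GK} A.~B.~Goncharov and R.~Kenyon, \emph{Dimers and cluster integrable systems}, arXiv:1107.5588.
\bibitem{AFM} A.~Amariti, D.~Forcella and A.~Mariotti, \emph{Integrability on the master space}, arXiv:1203.1616.
\bibitem{DF} H.~Derksen and J.~Fei, \emph{General presentations of algebras}, Adv. Math. 278 (2015).
\bibitem{Pl} P.-G.~Plamondon, \emph{Generic bases for cluster algebras from the cluster category}, arXiv:1111.4431.
\bibitem{GLS} C.~Geiss, D.~Labardini-Fragoso and J.~Schr\"oer, \emph{Generic Caldero-Chapoton functions with coefficients and applications to surface cluster algebras}, arXiv:2007.05483.
\bibitem{NV} A.~Nordskova and M.~Van den Bergh, \emph{NCCRs of cones over del Pezzo surfaces}, arXiv:2604.11319.
\bibitem{Bou} P.~Bousseau, \emph{Geometric helices on del Pezzo surfaces from tilting}, arXiv:2603.22065.
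\bibitem{HM} C.~P.~Herzog and J.~McKernan, \emph{Dibaryon spectroscopy}, hep-th/0305048.
\bibitem{HW} C.~P.~Herzog and J.~Walcher, \emph{Dibaryons from exceptional collections}, hep-th/0306298.
\bibitem{FHK} S.~Franco, A.~Hanany and P.~Kazakopoulos, \emph{Hidden exceptional global symmetries in 4d CFTs}, hep-th/0404065.
\bibitem{GRW} S.~Gukov, M.~Rangamani and E.~Witten, \emph{Dibaryons, strings, and branes in AdS orbifold models}, hep-th/9811048.
\bibitem{BFZ} A.~Butti, D.~Forcella and A.~Zaffaroni, \emph{Counting BPS baryonic operators in CFTs with Sasaki-Einstein duals}, hep-th/0611229.
\bibitem{Br} N.~Broomhead, \emph{Dimer models and Calabi-Yau algebras}, Mem. Amer. Math. Soc. 215 (2012).
\bibitem{BS} T.~Bridgeland and D.~Stern, \emph{Helices on del Pezzo surfaces and tilting Calabi-Yau algebras}, Adv. Math. 224 (2010).
\bibitem{SV} A.~Schofield and M.~Van den Bergh, \emph{Semi-invariants of quivers for arbitrary dimension vectors}, math/9907174.
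\bibitem{DZ} M.~Domokos and A.~N.~Zubkov, \emph{Semi-invariants of quivers as determinants}, Transform. Groups 6 (2001).
\bibitem{BD} D.~Berenstein and M.~R.~Douglas, \emph{Seiberg duality for quiver gauge theories}, hep-th/0207027.
\bibitem{Do} I.~Dolgachev, \emph{Classical Algebraic Geometry: A Modern View}, Cambridge University Press (2012), Chapter 8.
\bibitem{Li} J.~Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES 36 (1969).
\bibitem{La} H.~Laufer, \emph{On rational singularities}, Amer. J. Math. 94 (1972).
\bibitem{AC} E.~Arbarello and M.~Cornalba, \emph{Footnotes to a paper of Beniamino Segre}, Math. Ann. 256 (1981).
\bibitem{Ko} J.~Koll\'ar, \emph{Singularities of the Minimal Model Program}, Cambridge University Press (2013).
\end{thebibliography}

\end{document}
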